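# The almost-all covering radius of codes with given dual distance: sharp constant and exponentially small error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bazzi proved that a binary code of length $n$ and odd dual distance $7\le d=o(n)$ covers all but a fraction $(d/n)^{\Theta(d)}$ of the cube with radius $\frac n2-\sqrt{\frac{d-5}{13}n\log\frac n{d-1}}$. Let $s=\lfloor (d-1)/2\rfloor$. For all $3\le d=o(n)$ and $e^{-o(n)}\le\varepsilon\le\frac12$, we show that radius
$$\frac n2-(1-o(1))\sqrt{\frac n2\Big(\log\binom ns-\log\log\frac1\varepsilon\Big)}$$
covers all but a fraction $\varepsilon$. For $5\le d=n^{o(1)}$ this is optimal, including the constant, over the whole range of $\varepsilon$. For fixed $d\ge3$ we obtain finer two-sided estimates. We also show that a bounded number of extra generators, rather than $\log_2 n$, turns the almost-covering into a covering. The upper bounds hold for all $(d-1)$-wise independent distributions.

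## 1. Introduction

Throughout, $\log$ is the natural logarithm, $H$ is the binary entropy in bits, and $v_n(R)=2^{-n}\sum_{j\le R}\binom nj$. For nonempty $S\subseteq\{0,1\}^n$, let $p_S(R)$ be the fraction of points at Hamming distance more than $R$ from $S$. The *$\varepsilon$-covering radius* $R_\varepsilon(S)$ is the least $R$ with $p_S(R)\le\varepsilon$. Put
$$\Delta_\varepsilon(S)=\tfrac n2-R_\varepsilon(S).$$
A larger $\Delta_\varepsilon$ means a better covering, and $R_0$ is the usual covering radius.

We say that $S$ has *strength $k$* if it contains the support of a $k$-wise independent distribution with unbiased coordinates. A linear code of dual distance $d$ has strength $2s$, where $s=\lfloor(d-1)/2\rfloor$.

Call a set of strength $2s$ *small* if it has at most $2(2n)^s$ points. Dual BCH codes are small. Puncturing the dual of an extended BCH code gives, at every length, a small linear code of dual distance at least $2s+2$ [MS]. Sharpness for small sets therefore gives sharpness for both parities of $d$.

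### Previous results

Tietäväinen [Ti] proved $\Delta_0\ge(1-o(1))\sqrt{sn}$ for $s\to\infty$, $s=o(n)$. See [BOS] for recent refinements. For fixed $s$, dual BCH codes have $\Delta_0=O(\sqrt n)$.

Bazzi [B1], building on [B2], gained a logarithmic factor by allowing exceptional points. For $3\le s=o(n)$ and large $n$, he showed that every set of strength $2s$ satisfies
$$\Delta_\varepsilon(S)\ge\sqrt{\tfrac{2s-4}{13}\,n\log\tfrac n{2s}}\qquad\text{for }\ \varepsilon=(2s/n)^{(2s-4)/13}.\tag{1}$$
He also showed that adding $\lceil\log_2n\rceil$ generators gives a full covering with this radius.

For large $d$, (1) is within a factor $\sqrt{13/2}$ of the benchmark $\sqrt{\frac d2n\log\frac nd}$ given by random linear codes. Bazzi remarks that tuning his proof reduces the factor to any constant above $2$, at the cost of a larger $\varepsilon$. He asks whether one can go below $2$, and whether $d<7$ can be treated.

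To my knowledge these are the best previous general bounds for $d=o(n)$. The sharp constant was known for particular families, notably Reed–Muller codes of fixed order [Sc]. The covering, smoothing and rate bounds of [NS, DDRT, AG] address $d=\Theta(n)$, where we claim no improvement.

### New results

The first theorem is nonasymptotic.

**Theorem 1.** *Let $S\subseteq\{0,1\}^n$ have strength $2s$, with $1\le s\le n/2$. For $R\ge0$ put $m=n+s$, $v=v_m(R)$ and $\lambda=\binom ms v$.*

*(a) $p_S(R)\le 1/(1+\lambda)$.*

*(b) If $\lambda\ge16$, then for every $h>0$,*
$$p_S(R+h)\le2\exp\Big(-\frac{h^2}{8\log(1/v)+64m/\lambda}\Big).$$

In asymptotic statements $n\to\infty$, and $s$ and $\varepsilon$ may depend on $n$.

**Theorem 2 (main theorem).** *Let $1\le s=o(n)$, $0<\varepsilon\le\frac12$ and $\log(1/\varepsilon)=o(n)$. Let $S$ have strength $2s$, and put $T=\log\binom ns-\log\log(1/\varepsilon)$.*

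*(a) $\Delta_\varepsilon(S)\ge(1-o(1))\sqrt{nT/2}$.*

*(b) If $2\le s=n^{o(1)}$ and $S$ is small, then $\Delta_\varepsilon(S)\sim\sqrt{nT/2}$.*

*(c) If $s\ge1$ is fixed, then*
$$\tfrac2n\Delta_\varepsilon(S)^2\ge\begin{cases}T-O_s(\log\log n)&\text{uniformly for }\log(1/\varepsilon)\le n/\log^2n,\\[2pt] s\log n-\frac12\log\log n-O_{s,\varepsilon}(1)&\text{for fixed }\varepsilon.\end{cases}$$
*For small $S$, both are equalities up to the stated error terms.*

Two special cases compare directly with (1):
$$\Delta_\varepsilon(S)\ge(1-o(1))\sqrt{\tfrac s2\,n\log\tfrac ns}\quad\text{for }\varepsilon=\tbinom ns^{-1},$$
$$\Delta_\varepsilon(S)\ge(1-o(1))\sqrt{\tfrac{s-1}2\,n\log\tfrac ns}\quad\text{for every }\varepsilon=e^{-o(n)}.$$
The first answers both of Bazzi's questions above: the factor $2$ becomes $\sqrt2$, and every $d\ge3$ is allowed. The repetition code shows that $d=2$ must be excluded. The second has a better radius than (1) while leaving only, say, a fraction $e^{-n/\log n}$ uncovered. For fixed $d$, the fraction in (1) is only polynomially small.

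The sphere-covering bound does not detect the term $\log\log(1/\varepsilon)$. To show that this term is necessary, we prove a stronger converse, valid for all codes.

**Theorem 3.** *There is an absolute constant $C_0$ with the following property. Let $N\ge n\ge3$, let $S\subseteq\{0,1\}^n$ have $1\le|S|\le N$, and let $0\le\varepsilon\le\frac12$. With $k=\min\{n,\log_2(1/\varepsilon)\}$,*
$$\Delta_\varepsilon(S)\le\sqrt{\frac n2\Big(\log\frac Nk+5\log\log N+C_0\Big)}.$$

Next we consider full coverings. Define $c_j\in(0,1)$ by $H(c_j/2)=1-2^{-j}$. Then $c_1>0.22$, $c_3>0.58$, and $c_j\to1$.

**Theorem 4.** *Fix $j\ge1$ and $0<c<c_j$. Let $S$ have strength $2s$, with $2\le s=o(n)$. Let $D$ be the $\mathbb F_2$-span of $j$ independent uniform vectors. With probability $1-e^{-\Omega(n)}$,*
$$\Delta_0(S+D)\ge c\sqrt{\tfrac{s-1}2\,n\log\tfrac ns}.$$

Thus one extra generator gives the order $\sqrt{dn\log(n/d)}$. Since $0.58^2/2>2/13$, three generators beat the radius (1), for which [B1] uses $\lceil\log_2n\rceil$. For small $S$ and $s=n^{o(1)}$, Theorem 3 shows that no fixed $j$ permits $c>1$.

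Finally, we describe when linear codes attain our constant in the full range $s=o(n)$.

**Theorem 5.** *Let $1\le s=o(n)$ and $T_0=\log\binom ns$. Let $C$ be a linear code of length $n$ and dual distance greater than $2s$.*

*(a) If $\log|C|\le(1+o(1))T_0$, then $\Delta_{1/2}(C)\sim\sqrt{nT_0/2}$.*

*(b) If $\Delta_{1/2}(C)\sim\sqrt{nT_0/2}$, then deleting $o(n)$ coordinates leaves a code $C'$ with $\log|C'|\le(1+o(1))T_0$.*

Deleting coordinates does not decrease the dual distance. So, up to a change of $o(n)$ in length, linear codes attain our constant exactly when the Hamming bound on the redundancy of linear $s$-error-correcting codes is tight to first order. We do not decide whether this happens for $s\ge n^{\Omega(1)}$. We also leave open Bazzi's third question, which asks for an explicit $D$.

### Method

A variance bound shows that most balls contain about the expected mass of codewords. A vector-valued version shows that the barycentre of the codewords near a typical point $u$ is close to a small multiple of $u$. These barycentres are much shorter than codewords, so isoperimetry gives very strong tail bounds. For the converse, we reduce counting distant points to a discrepancy problem with about $\log_2(1/\varepsilon)$ columns.

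## 2. Standard tools

We usually identify the cube with $\{\pm1\}^n$, so that $\operatorname{dist}(u,x)=(n-\langle u,x\rangle)/2$. The product $ux$ is coordinatewise, and $\|\cdot\|$ is the Euclidean norm. Unspecified probabilities are uniform.

**Hoeffding's inequality.** If $X$ is a sum of independent centred variables whose ranges have lengths $2a_i$, then $\Pr(X\ge t)\le\exp(-t^2/(2\sum a_i^2))$ for $t\ge0$. Together with $1-\varepsilon\le|S|\,v_n(R_\varepsilon(S))$, this gives
$$\Delta_\varepsilon(S)\le\sqrt{\tfrac n2\log(2|S|)}\qquad(\varepsilon\le\tfrac12).\tag{2}$$

**McDiarmid's inequality.** If $f$ is 1-Lipschitz in the Hamming metric, then for $t\ge0$ each of $\Pr(\pm(f-\mathbb Ef)\ge t)$ is at most $e^{-2t^2/n}$.

**Binomial tails** ([B1, Lemma 2.1], [F, Ch. VII]). For large $n$,
$$\log\big(1/v_n(\tfrac n2-t)\big)\sim 2t^2/n\qquad\text{if }t/\sqrt n\to\infty\text{ and }t=o(n),\tag{3}$$
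$$v_n(\tfrac n2-t)\asymp\frac{e^{-2t^2/n}}{1+t/\sqrt n}\qquad\text{if }0\le t=O(\sqrt{n\log n}).\tag{4}$$

**Talagrand's inequality** [Ta]. Let $A\subseteq\{\pm1\}^m$ be nonempty, and let $d_A(u)$ be the Euclidean distance from $u$ to the convex hull of $A$. Then $\mathbb E\,e^{d_A(u)^2/8}\le1/\Pr(A)$.

**Harper's theorem** [Ha]. Let $a,r\ge0$ be integers. If $G\subseteq\{\pm1\}^m$ has measure at least $v_m(a)$, then its Hamming $r$-neighbourhood has measure at least $v_m(a+r)$.

## 3. Proof of Theorem 1

Let $\mu$ be a $2s$-wise independent distribution supported in $S$. Following an idea of [B1], we append free coordinates, but we append exactly $s$ of them. Put
$$m=n+s,\qquad Q=\binom ms,\qquad S'=S\times\{\pm1\}^s.$$
Let $\nu$ be the product of $\mu$ with the uniform distribution on $\{\pm1\}^s$. The distance to $S'$ equals the distance of the first $n$ coordinates to $S$, so $p_{S'}=p_S$.

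For $z\subseteq[m]$ write $\chi_z(x)=\prod_{i\in z}x_i$, $\hat f(z)=\mathbb E[f\chi_z]$ and $\hat\nu(z)=\mathbb E_\nu\chi_z$.

Bounding a variance by Parseval's identity and the dual weight distribution is standard; see [DDRT]. The count below is a version for distributions of Johnson's packing bound for constant-weight codes. Our choice of padding makes it give the same ratio $1/Q$ at every weight.

**Lemma 6.** *Let $f$ map $\{\pm1\}^m$ to a Euclidean space, and suppose $\|\hat f(z)\|$ depends only on $|z|$. Then*
$$\mathbb E_u\big\|\mathbb E_{x\sim\nu}f(ux)-\mathbb Ef\big\|^2\le\frac{\mathbb E\|f\|^2}{Q}.$$

*Proof.* Let $A_w=\sum_{|z|=w}\hat\nu(z)^2$. Only sets $z\subseteq[n]$ contribute. Also, $A_w=0$ for $1\le w\le2s$ and for $w>n$.

Let $2s<w\le n$, and fix $y\subseteq[n]$ of size $w-s$. Two distinct $w$-subsets of $[n]$ containing $y$ have a nonempty symmetric difference of size at most $2s$. The characters of these subsets are therefore orthonormal in $L^2(\nu)$. Bessel's inequality, applied to the constant function $1$, gives
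$$\sum_{y\subset z\subseteq[n],\ |z|=w}\hat\nu(z)^2\le1.$$
Summing over $y$ yields $\binom wsA_w\le\binom n{w-s}$. Since $\binom mw\binom ws=Q\binom n{w-s}$, we get $A_w\le\binom mw/Q$ for every $w\ge1$.

By Parseval's identity and the hypothesis on $f$, the quantity to be bounded equals
$$\sum_{z\ne\emptyset}\hat\nu(z)^2\|\hat f(z)\|^2\le\frac1Q\sum_z\|\hat f(z)\|^2=\frac{\mathbb E\|f\|^2}Q.\qquad\square$$

**Proof of Theorem 1(a).** Let $B=\{y:\sum_iy_i\ge m-2R\}$, a ball of measure $v$. Put
$$\phi=\mathbf 1_B/v,\qquad F(u)=\mathbb E_{x\sim\nu}\phi(ux).$$
Then $\mathbb EF=1$, and Lemma 6 gives $\operatorname{Var}F\le1/\lambda$. If $F(u)>0$, then $u$ is within distance $R$ of $S'$. By Cauchy–Schwarz, $\Pr(F>0)\ge1/\mathbb EF^2\ge\lambda/(1+\lambda)$. $\square$

**Lemma 7 (short barycentres).** *Suppose $\lambda\ge16$. There are a number $\rho\in[0,1]$ satisfying*
$$m-2R\le\rho m\le\sqrt{2m\log(1/v)}$$
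*and a set $G\subseteq\{\pm1\}^m$ of measure at least $\frac12$ with the following property. For each $u\in G$, some $b(u)\in\operatorname{conv}S'$ satisfies*
$$\langle u,b(u)\rangle\ge m-2R,\qquad\|b(u)-\rho u\|\le4\sqrt{m/\lambda}.$$

*Proof.* Let $\rho=\mathbb E[y_1\mid y\in B]\in[0,1]$. By symmetry, $\rho m=\mathbb E[\sum y_i\mid B]\ge m-2R$. By Jensen's inequality,
$$e^{\rho^2m}\le\mathbb E\big[e^{\rho\sum y_i}\mid B\big]\le e^{\rho^2m/2}/v.$$
Hence $\rho^2m\le2\log(1/v)$.

Define $f(y)=(y-\rho\mathbf 1)\phi(y)\in\mathbb R^m$, where $\mathbf 1$ is the all-ones vector. Then $\mathbb Ef=0$ and $\mathbb E\|f\|^2=m(1-\rho^2)/v$. The map $f$ commutes with coordinate permutations, so $\|\hat f(z)\|$ depends only on $|z|$. By Lemma 6, the vector $W(u)=\mathbb E_{x\sim\nu}f(ux)$ satisfies $\mathbb E\|W\|^2\le m/\lambda$.

Let
$$G=\{u:F(u)\ge\tfrac12,\ \|W(u)\|^2\le4m/\lambda\}.$$
By the inequalities of Chebyshev and Markov, $\Pr(G)\ge1-4/\lambda-\frac14\ge\frac12$. For $u\in G$ put
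$$b(u)=\mathbb E_{x\sim\nu}[\,x\mid\operatorname{dist}(u,x)\le R\,].$$
Then $b(u)\in\operatorname{conv}S'$ and $\langle u,b(u)\rangle\ge m-2R$. Finally,
$$uW(u)=\mathbb E_{x\sim\nu}[(x-\rho u)\phi(ux)]=F(u)\,(b(u)-\rho u).$$
Thus $\|b(u)-\rho u\|=\|W(u)\|/F(u)\le4\sqrt{m/\lambda}$. $\square$

**Proof of Theorem 1(b).** Put $\sigma^2=4\log(1/v)+32m/\lambda$. For $u\in G$, Lemma 7 gives
$$\|b(u)\|^2\le2\rho^2m+32m/\lambda\le\sigma^2.$$

Let $A$ be the set of points at distance more than $R+h$ from $S'$. We may assume that $A$ is nonempty. For all $w\in\operatorname{conv}A$ and $b\in\operatorname{conv}S'$, we have $\langle w,b\rangle\le m-2R-2h$. So for $u\in G$ and $w\in\operatorname{conv}A$,
$$2h\le\langle u-w,b(u)\rangle\le\sigma\|u-w\|.$$
Hence $d_A\ge2h/\sigma$ on $G$. Talagrand's inequality gives $\frac12e^{h^2/(2\sigma^2)}\le1/\Pr(A)$, which is the claim. $\square$

## 4. Proof of Theorem 3

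We need a form of Spencer's discrepancy theorem [Sp] with leading constant $\sqrt2$. Its proof combines known devices: an exponential potential with large eigenvalues discarded, as in [LRR], and a quadratic energy term, as in [BLV].

**Lemma 8.** *Let $a_1,\dots,a_N\in\mathbb R^K$ satisfy $\|a_i\|^2\le V$ and $\|a_i\|_\infty\le\alpha$, where $V,\alpha>0$. Let $1\le L<N$ and $\theta=\sqrt{2\log(N/L)/V}$, and suppose $\theta\alpha\le\eta\le\frac1{10}$. Then some $\zeta\in\{\pm1\}^K$ satisfies*
$$\max_i\langle a_i,\zeta\rangle\le(1+5\eta)\sqrt{2V\log(N/L)}+\alpha\sqrt{2(L/\eta)\log(2N)}.$$

*Proof.* Put $\kappa=1+10\eta\le2$ and $M=Ne^{\kappa\theta^2V/2}$. Define
$$g_i(y)=\theta\langle a_i,y\rangle+\frac{\kappa\theta^2}2\sum_ja_{ij}^2(1-y_j^2),\qquad\Phi(y)=\sum_ie^{g_i(y)}.$$
The compact set
$$P=\{y\in[-1,1]^K:\ \Phi(y)\le M,\ \ e^{g_i(y)}\le M/L\text{ for all }i\}$$
contains $0$. Choose $y\in P$ of maximal norm. For every $i$,
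$$\langle a_i,y\rangle\le\theta^{-1}\log(M/L)=(1+5\eta)\sqrt{2V\log(N/L)}.\tag{5}$$

Let $J=\{j:|y_j|<1\}$. We claim that $|J|\le L/\eta$.

For $j\in J$ put $d_j=\theta^2\sum_ie^{g_i(y)}a_{ij}^2$. This is positive, since otherwise column $j$ would vanish and setting $y_j=1$ would increase the norm. On $\mathbb R^J$, the Hessian of $\Phi$ at $y$ is the quadratic form
$$q(\xi)-\kappa\sum_{j\in J}d_j\xi_j^2,\qquad\text{where }\ q(\xi)=\sum_ie^{g_i(y)}\langle\nabla g_i(y),\xi\rangle^2.$$
We have
$$|\partial_jg_i(y)|=|\theta a_{ij}(1-\kappa\theta a_{ij}y_j)|\le(1+2\eta)\theta|a_{ij}|.$$
So, relative to the positive definite form $\sum d_j\xi_j^2$, the positive semidefinite form $q$ has trace at most $(1+2\eta)^2|J|\le(1+5\eta)|J|$. At most $(1+5\eta)|J|/\kappa$ of its eigenvalues are at least $\kappa$. The Hessian is therefore negative definite on a subspace $E\subseteq\mathbb R^J$ with
$$\dim E\ge5\eta|J|/\kappa\ge2\eta|J|.$$

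Call $i$ *tight* if $e^{g_i(y)}=M/L$. Since $\Phi(y)\le M$, at most $L$ indices are tight.

Suppose $2\eta|J|>L+1$. Then some nonzero $\xi\in E$ is orthogonal to $\nabla\Phi(y)$ and to $\nabla g_i(y)$ for every tight $i$. Consider the points $y\pm t\xi$ for small $t>0$. At both points $\Phi$ is smaller than at $y$. The tight $g_i$ do not increase, because they are concave. The other constraints continue to hold. So both points lie in $P$, and one has larger norm than $y$, a contradiction. Hence $|J|\le(L+1)/(2\eta)\le L/\eta$.

Now round the coordinates in $J$ independently to signs, obtaining $\zeta$ with $\mathbb E\zeta=y$. By Hoeffding's inequality, each $\langle a_i,\zeta-y\rangle$ exceeds $\alpha\sqrt{2(L/\eta)\log(2N)}$ with probability at most $1/(2N)$. A union bound and (5) finish the proof. $\square$

**Proof of Theorem 3.** Put $\ell=\log N$. If $k\le2\ell^5$, or if $N$ is below an absolute constant, the claim follows from (2) by taking $C_0$ large. So assume that $N$ is large and $k>2\ell^5$. Set
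$$K=\lfloor k\rfloor-2,\qquad L=K/\ell^5,\qquad\eta=1/\ell,$$
$$n_0=2n/K,\qquad V=(1+\eta)n,\qquad\alpha=\sqrt{6n_0\ell}.$$
Then $k/2\le K\le n$ and $1\le L<N$.

Partition $[n]$ into blocks $I_1,\dots,I_K$, each of size at most $n_0$. For $x\in S$ and $u\in\{\pm1\}^n$, define $a_x(u)\in\mathbb R^K$ by
$$a_x(u)_j=\sum_{i\in I_j}u_ix_i.$$

*Step 1: most $u$ give vectors to which Lemma 8 applies.* By Hoeffding's inequality, the probability that some entry of some $a_x(u)$ exceeds $\alpha$ in absolute value is at most $2NKe^{-3\ell}\le2/N$.

Let $Z$ be a sum of $r\le n_0$ independent signs, let $g$ be an independent standard Gaussian, and put $\tau=\eta/(4n_0)$. Then
$$\mathbb Ee^{\tau Z^2}=\mathbb Ee^{\sqrt{2\tau}gZ}\le\mathbb Ee^{\tau rg^2}=(1-2\tau r)^{-1/2}\le e^{\tau r+2\tau^2r^2}.$$
The blocks are independent, so for each $x$,
$$\Pr(\|a_x(u)\|^2>V)\le e^{-\tau\eta n+2\tau^2n_0n}=e^{-\eta^2K/16}\le e^{-\ell^3/16}.$$
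Thus at least half of all $u$ satisfy $\|a_x(u)\|^2\le V$ and $\|a_x(u)\|_\infty\le\alpha$ for every $x\in S$. Moreover, $\theta^2\alpha^2\le24\ell^2/K\le\eta^2$.

*Step 2: flip whole blocks.* For each such $u$, apply Lemma 8, repeating vectors if $|S|<N$. It gives signs $\zeta$ with $\max_x\langle a_x(u),\zeta\rangle\le t$, where
$$t=(1+5/\ell)\sqrt{2(1+1/\ell)\,n\log(N/L)}+7\sqrt n/\ell.$$
Since $\log(N/L)\le\ell$,
$$t^2\le2n\big(\log(N/L)+O(1)\big)\le2n\big(\log(N/k)+5\log\ell+O(1)\big).$$
Obtain $u'$ from $u$ by multiplying block $j$ by $\zeta_j$, for each $j$. Then $\langle u',x\rangle\le t$ for all $x\in S$.

*Step 3: count.* The map $u\mapsto u'$ is at most $2^K$-to-one. So a fraction at least $2^{-K-1}>\varepsilon$ of the cube lies at distance at least $(n-t)/2$ from $S$. Hence $\Delta_\varepsilon(S)\le t/2$. $\square$

## 5. Proof of Theorem 2

Keep $m=n+s$ and $Q=\binom ms$, and put $\Lambda=\log(2/\varepsilon)$. Then $1\le\Lambda\le2\log(1/\varepsilon)=o(n)$. Also $\Delta_\varepsilon(S)\ge0$, because $\mathbb E_{x\sim\mu}\operatorname{dist}(u,x)=n/2$ for every $u$.

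**(a)** Let $T'=\log(Q/(16\Lambda))$, so that $T'\ge T-O(1)$. Since $Q\ge2^{s-1}n$ and $\Lambda=o(n)$, we have $T'\to\infty$ and $s=O(T')$. Since $s=o(n)$, we have $T'=o(n)$.

Let $R$ be least with $v_m(R)\ge e^{-T'}$. By (3),
$$\tfrac m2-R\ge(1-o(1))\sqrt{nT'/2}.$$
For this $R$ we have $\lambda\ge16\Lambda$ and $\log(1/v)\le T'$. Theorem 1(b) with $h=\sqrt{8\Lambda T'+4m}$ gives $p_S(R+h)\le2e^{-\Lambda}=\varepsilon$. Therefore
$$\Delta_\varepsilon(S)\ge(\tfrac m2-R)-\tfrac s2-h.\tag{6}$$
Both $s$ and $h$ are $o(\sqrt{nT'})$, which proves (a).

**(b)** Apply Theorem 3 with $N=2(2n)^s$, and use $\binom ns\ge(n/s)^s$. For every small $S$ this gives
$$\tfrac2n\Delta_\varepsilon(S)^2\le T+O\big(s\log(2s)+\log\log n\big).\tag{7}$$
If $2\le s=n^{o(1)}$, then $T\ge(\frac12-o(1))s\log n$. The error term in (7) is then $o(T)$, and (b) follows from (a).

**(c), first line.** The upper bound for small sets is (7). For the lower bound, put
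$$T''=\log\frac Q{16\Lambda\log n}=T-O_s(\log\log n).$$
If $T''\le\log\log n$, there is nothing to prove. Otherwise let
$$t=\sqrt{\tfrac m2(T''-\log\log n)},\qquad R=\tfrac m2-t.$$
By (4), $v_m(R)\ge e^{-T''}$ for large $n$. Hence $\lambda\ge16\Lambda\log n$. Theorem 1(b) now gives (6) with
$$h^2=8\Lambda\log Q+4m/\log n=O_s(n/\log n).$$
Since $t=O_s(\sqrt{n\log n})$, we obtain $\Delta_\varepsilon(S)^2\ge t^2-O_s(n)$, as required.

**(c), second line.** For a constant $a$, define $t>0$ by
$$2t^2/n=s\log n-\tfrac12\log\log n+a.$$
By (4), for large $n$, both $v_n(\frac n2-t)$ and $v_m(\frac n2-t)$ are $\Theta_s(e^{-a}n^{-s})$, with implied constants independent of $a$.

If $a$ is sufficiently negative, Theorem 1(a) gives $p_S(\frac n2-t)\le\varepsilon$. If $a$ is sufficiently large and $S$ is small, then
$$p_S(\tfrac n2-t)\ge1-|S|\,v_n(\tfrac n2-t)>\varepsilon.\qquad\square$$

## 6. Proof of Theorem 4

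Choose $\beta$ with $c<2\beta<c_j$. Then $1-H(\beta)=2^{-j}+2\gamma$ for some constant $\gamma>0$. Put
$$R_1=\tfrac n2-c\sqrt{\tfrac{s-1}2\,n\log\tfrac ns}.$$
We first show that, for large $n$,
$$p_S(R_1)\le2^{-(1-H(\beta))n}.\tag{8}$$

Let $R$ be least with $Qv_m(R)\ge16m$. Since $Q/m=\binom{m-1}{s-1}/s$ and $2\le s=o(n)$, we have $\log(Q/(16m))\sim(s-1)\log(n/s)$. By (3),
$$\tfrac m2-R\ge(1-o(1))\sqrt{\tfrac{s-1}2\,n\log\tfrac ns}.\tag{9}$$
For this $R$, Lemma 7 gives $\|b(u)-\rho u\|\le1$ for all $u\in G$.

Let $r=\lceil(\frac12-\beta)m\rceil$. If $w$ is within Hamming distance $r$ of some $u\in G$, then
$$\max_{x\in S'}\langle w,x\rangle\ge\langle w,b(u)\rangle\ge\rho(m-2r)-\sqrt m\ge2\beta(m-2R)-2-\sqrt m.$$
Both $s$ and $\sqrt m$ are negligible compared with the right side of (9), and $2\beta>c$. So $\operatorname{dist}(w,S')\le R_1$ for large $n$.

By Harper's theorem with $a=\lfloor(m-1)/2\rfloor$, the remaining points $w$ have measure at most
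$$v_m(\tfrac m2-r)\le v_m(\beta m)\le2^{-(1-H(\beta))m}.$$
This proves (8).

We finish with Cohen's doubling argument [Co]. Let $U_i\subseteq\mathbb F_2^n$ be the set left uncovered at radius $R_1$ after adding the first $i$ generators, and let $p_i$ be its measure. Then $U_{i+1}=U_i\cap(U_i+y)$ for a uniform $y$. So the conditional expectation of $p_{i+1}$ is $p_i^2$.

By Markov's inequality, with probability at least $1-j2^{-\gamma n}$, we have $p_{i+1}\le2^{\gamma n}p_i^2$ for all $i<j$. On this event, (8) gives
$$2^{\gamma n}p_j\le(2^{\gamma n}p_0)^{2^j}<2^{-n}.$$
Hence $U_j$ is empty. $\square$

## 7. Proof of Theorem 5

Part (a) follows from (2) and Theorem 2(a).

For (b), we work in length $n$, without padding. Note that $T_0\sim s\log(n/s)$, that $T_0\to\infty$, and that $T_0=o(n)$. Fix $0<\eta<\frac14$ and put
$$\tau=(1+\eta)T_0,\qquad R=\tfrac n2-\sqrt{n\tau/2}.$$
By (3), $v:=v_n(R)=e^{-\tau+o(T_0)}$. Let $F(u)=v^{-1}\Pr_{x\in C}(\operatorname{dist}(u,x)\le R)$, so that $\mathbb EF=1$.

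*Step 1: the second moment is large.* The function $\operatorname{dist}(\cdot,C)$ has median $R_{1/2}(C)$. By McDiarmid's inequality, its mean is within $O(\sqrt n)$ of that median. The hypothesis and a second use of McDiarmid's inequality give, for large $n$,
$$\Pr(F>0)\le\exp\Big(-\big((\sqrt{1+\eta}-1)^2-o(1)\big)T_0\Big)\le e^{-\eta^2T_0/5}.$$
By Cauchy–Schwarz, $\mathbb EF^2\ge e^{\eta^2T_0/5}$.

*Step 2: many codewords have low weight.* Let $x,x'$ be independent uniform codewords, and put $q=\max\{0,\langle x,x'\rangle/n\}$. If $u$ is within distance $R$ of both, then $\langle u,x+x'\rangle\ge2\sqrt{2n\tau}$, where the sum is taken in $\mathbb R^n$. Since $\|x+x'\|^2\le2n(1+q)$, Hoeffding's inequality bounds the probability of this event, over $u$, by $e^{-2\tau/(1+q)}$. Therefore
$$\mathbb E\exp\Big(\frac{2\tau q}{1+q}\Big)\ge e^{(\eta^2/5-o(1))T_0}.\tag{10}$$

The vector $xx'$ is $2s$-wise independent, so $\mathbb Eq^{2s}\le(2s/n)^s$. Hence $\Pr(q>\eta^2/20)\le e^{-(1-o(1))T_0}$. Split the expectation in (10) into three ranges.

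- The range $q\le\eta^2/20$ contributes at most $e^{\eta^2T_0/8}$.
- In the range $\eta^2/20<q\le1-2\eta$ we have $2q/(1+q)\le1-\eta$. This range contributes at most $e^{(-\eta^2+o(1))T_0}$.
- The range $q>1-2\eta$ contributes at most $e^\tau\Pr(q>1-2\eta)$.

So (10) forces $\Pr(q>1-2\eta)\ge e^{-\tau}$ for large $n$. By linearity, $xx'$ is a uniform codeword. Thus the set $A$ of codewords of Hamming weight less than $\eta n$ satisfies $|A|\ge e^{-\tau}|C|$.

*Step 3: puncture.* We use the entropy argument from the proof of Chang's lemma in [IMR]. Return to $0/1$ notation, and let $X$ be uniform on $A$. The set
$$J=\{i:\Pr(X_i=1)\le\sqrt\eta\}$$
has at least $(1-\sqrt\eta)n$ elements. Let $C'$ be the restriction of $C$ to $J$, and let $r=\dim C'$.

Choose an information set of $C$ containing $r$ coordinates of $J$. The coordinates in the information set determine $X$, so subadditivity of entropy gives
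$$\log_2|A|\le rH(\sqrt\eta)+\dim C-r.$$
Consequently
$$\log|C'|=r\log2\le\frac{(1+\eta)T_0}{1-H(\sqrt\eta)}.$$
Letting $\eta$ tend to $0$ sufficiently slowly with $n$ completes the proof. $\square$
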